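\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\U}{\mathrm{U}}

\title{A trace proof of $2$-torsion\\ in the asymptotic cones of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\k{e}dra, Libman and Nie proved that the asymptotic cone of a non-abelian
free group with its bi-invariant word metric has elements of order $2$.
We give a self-contained one-page proof, using a one-line recursion on two
generators and the trace of a unitary matrix. A variant gives, for every
$n$, an element of norm exactly $n$ whose square has norm at most $4$.
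\end{abstract}

\section{Introduction}

Let $F$ be the free group on a set $S$, finite or infinite, containing two
distinct elements $a,b$. For $g\in F$, let $\|g\|$ be the least number of
factors needed to write $g$ as a product of conjugates of elements of
$S\cup S^{-1}$. The metric $d(g,h)=\|g^{-1}h\|$ is bi-invariant:
\[
d(ugv,uhv)=d(g,h)\qquad\text{for all } u,v,g,h\in F.
\]
Let $\omega$ be a non-principal ultrafilter on the positive integers. The
sequences $(f_N)$ in $F$ with $\|f_N\|/N$ bounded form a group under termwise
multiplication. Those with $\lim_\omega\|f_N\|/N=0$ form a normal subgroup.
The quotient group, with the norm $\lim_\omega\|f_N\|/N$, is the
\emph{asymptotic cone} $\Cone_\omega(F,d)$; see \cite{CZ}.

\begin{theorem}[{K\k{e}dra--Libman--Nie \cite[Theorem 1.1]{KLN}}]\label{T:main}
For every non-abelian free group $F$ and every non-principal ultrafilter
$\omega$, the group $\Cone_\omega(F,d)$ has a non-trivial element of
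order $2$.
\end{theorem}

\paragraph{Previous work.}
To our knowledge, the only earlier proof is the one in \cite{KLN}. It rests
on a construction of Nie \cite{Nie}, which gives an element $g$ of the free
group of rank $4n-3$ with
\[
n^2-n+1\le\|g\|\le 4n^2-8n+5,\qquad 2n\le\|g^2\|\le 8n-4
\]
\cite[Theorem 1.2]{KLN}. The hard part is the lower bound on $\|g\|$, proved
by several inductions and a case analysis of the ways in which letters can
cancel. A further combinatorial lemma transfers the examples to rank two.
The same paper gives a word, found by computer, with $\|g\|=5$ and
$\|g^2\|=4$. An analogue of Theorem~\ref{T:main} for commutator length follows
from non-constructive work of Kharlampovich and Myasnikov \cite{KM}.
Polterovich and Shelukhin \cite[Corollary 8.1]{PS} use Theorem~\ref{T:main}
to find $2$-torsion in the asymptotic cone of $\mathrm{Ham}(S^2)$.

\paragraph{What is new.}
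We deduce Theorem~\ref{T:main} from a new family of words in $a$ and $b$.

\begin{proposition}\label{P:words}
Fix $n\ge1$. Put $g_0=1$ and, for $0\le k<n$,
\begin{equation}\label{E:rec}
z_k=(b\,g_k^2)^{n^2},\qquad h_k=z_kg_kz_k^{-1},\qquad g_{k+1}=a^nh_k^{-1}.
\end{equation}
Then the last word $w_n=g_n$ satisfies
\[
\tfrac{2}{\pi}\,n^2\le\|w_n\|\le n^2,\qquad \|w_n^2\|\le 4n.
\]
\end{proposition}

The upper bounds follow from the triangle inequality. For the lower bound we
write down a unitary representation that sends the generators close to $I$
and sends $w_n$ to $-I$. No analysis of cancellation and no change of rank is
needed. Section~\ref{S:proof} contains the whole proof of
Theorem~\ref{T:main}. Its only outside ingredient is that a unitary matrix
has an orthonormal basis of eigenvectors.

Section~\ref{S:four}, which is not needed for Theorem~\ref{T:main}, uses the
same method to prove a sharper statement that appears to be new.

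\begin{theorem}\label{T:four}
For every $n\ge1$ there is an explicit word $x$ in $a,b$ with $\|x\|=n$ and
$\|x^2\|\le4$.
\end{theorem}

\paragraph{Credit for ideas.}
Conjugation by a high power of a word close to a square also underlies Nie's
construction, which was inspired by a highly twisted curve in the projective
plane \cite{Nie}. Bounding $\|\cdot\|$ from below by another
conjugation-invariant norm is a standard device, and Gadgil \cite{Gad}
proposed using orthogonal representations for this purpose. The inequality
in the proof of Lemma~\ref{L:trace} is a standard property of the trace norm.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

For a unitary matrix $U\in\U(n)$ with eigenvalues
$\lambda_1,\dots,\lambda_n$, put $\nu(U)=\sum_j|\lambda_j-1|$. This number
does not change when $U$ is conjugated or inverted.

\begin{lemma}\label{L:trace}
Let $\varepsilon>0$, and let $\rho\colon F\to\U(n)$ be a homomorphism with
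$\nu(\rho(s))\le\varepsilon$ for all $s\in S$. If $\rho(g)=-I$, then
$\|g\|\ge 2n/\varepsilon$.
\end{lemma}

\begin{proof}
Let $U,V\in\U(n)$. Computing in an orthonormal eigenbasis of $U$, and using
$|V_{jj}|\le1$, we get
\[
|\tr(VU)-\tr V|=\Bigl|\sum_jV_{jj}(\lambda_j-1)\Bigr|\le\nu(U).
\]
Now $-I=\rho(g)$ is a product of $\|g\|$ unitary matrices $U$ with
$\nu(U)\le\varepsilon$. The traces of the partial products go from $n$ to
$-n$ in $\|g\|$ steps, each of size at most $\varepsilon$.
\end{proof}

For $0\le k\le n$, let $D_k\in\U(n)$ be the diagonal matrix whose first $k$
diagonal entries are $-1$ and whose other diagonal entries are $1$. Let $P$
be the cyclic shift $e_j\mapsto e_{j+1}$, with indices modulo $n$. For $k<n$,
the diagonal matrix $PD_kP^{-1}$ has its entries $-1$ in positions
$2,\dots,k+1$, so
\begin{equation}\label{E:shift}
D_1\cdot PD_kP^{-1}=D_{k+1}.
\end{equation}
Given an integer $M\ge1$, diagonalise $P$ and replace each eigenvalue
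$e^{i\theta}$, where $-\pi<\theta\le\pi$, by $e^{i\theta/M}$. Since
$|e^{it}-1|\le|t|$, this gives $B_M\in\U(n)$ with
\begin{equation}\label{E:root}
(B_M)^M=P,\qquad \nu(B_M)\le\pi n/M.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:words}]
\emph{Upper bounds.}
By \eqref{E:rec} we have $\|g_{k+1}\|\le n+\|g_k\|$, so $\|g_n\|\le n^2$.

Conjugation by $z_k$ is an isometry that fixes $bg_k^2$ and sends $g_k^2$ to
$h_k^2$. So both $g_k^2$ and $h_k^2$ are at distance $1$ from $bg_k^2$, and
$d(g_k^2,h_k^2)\le2$. By bi-invariance,
\[
d(g_{k+1}^2,a^n)=d(h_k^{-1}a^nh_k^{-1},1)=d(a^n,h_k^2)\le d(g_k^2,a^n)+2.
\]
As $d(g_0^2,a^n)\le n$, we get $d(g_n^2,a^n)\le3n$, and hence
$\|g_n^2\|\le4n$.

\smallskip
\emph{Lower bound.}
Define $\rho\colon F\to\U(n)$ by
\[
\rho(a)=\diag(e^{i\pi/n},1,\dots,1),\qquad \rho(b)=B_{n^2},
\]
and $\rho(s)=I$ for all other $s\in S$. Then $\rho(a^n)=D_1$ and, using
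\eqref{E:root}, $\nu(\rho(s))\le\pi/n$ for all $s\in S$.

We claim that $\rho(g_k)=D_k$ for $0\le k\le n$. This holds for $k=0$. If it
holds for some $k<n$, then $\rho(g_k^2)=I$, so $\rho(z_k)=\rho(b)^{n^2}=P$.
By \eqref{E:shift} and $D_k^{-1}=D_k$,
\[
\rho(g_{k+1})=D_1\cdot PD_k^{-1}P^{-1}=D_{k+1}.
\]
Thus $\rho(g_n)=D_n=-I$, and Lemma~\ref{L:trace} gives
$\|g_n\|\ge2n^2/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $f_N=w_n$ with $n=\lceil\sqrt N\,\rceil$, so that $N\le n^2\le4N$.
By Proposition~\ref{P:words}, for all $N\ge1$,
\[
\frac2\pi\le\frac{\|f_N\|}{N}\le4,\qquad
\frac{\|f_N^2\|}{N}\le\frac{8}{\sqrt N}.
\]
So, for every non-principal $\omega$, the sequence $(f_N)$ defines a
non-trivial element of $\Cone_\omega(F,d)$ whose square is trivial.
\end{proof}

\section{A complement: squares of norm at most four}\label{S:four}

Each step of \eqref{E:rec} loses $2$ because $z_k$ does not commute with
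$g_k^2$. We can avoid this loss by carrying two words $x,y$ at distance $1$
and conjugating both by a power of $xy$.

\begin{proof}[Proof of Theorem~\ref{T:four}]
Put $x_0=1$ and $y_0=b$. For $0\le k<n$, put
\[
t_k=(x_ky_k)^{(-1)^k\,2n},\qquad
u_k=t_kx_kt_k^{-1},\qquad v_k=t_ky_kt_k^{-1},
\]
\[
x_{k+1}=au_k^{-1},\qquad y_{k+1}=av_k^{-1}.
\]
Since $t_k$ commutes with $x_ky_k$, we have $u_kv_k=x_ky_k$. We show that
$x=x_n$ has the required properties.

\smallskip
\emph{Upper bounds.}
We have $\|x_{k+1}\|\le1+\|x_k\|$, so $\|x_n\|\le n$. By bi-invariance,
\begin{align*}
d(x_{k+1},y_{k+1})&=d(x_k^{-1},y_k^{-1})=d(x_k,y_k),\\
d(x_{k+1}y_{k+1},a)&=d(u_k^{-1}av_k^{-1},1)=d(a,u_kv_k)=d(x_ky_k,a).
\end{align*}
Hence $d(x_n,y_n)=d(1,b)=1$ and $d(x_ny_n,a)=d(b,a)\le2$. Therefore
\[
\|x_n^2\|\le d(x_n^2,x_ny_n)+d(x_ny_n,a)+d(a,1)\le1+2+1=4.
\]

\emph{Lower bound.}
Let $B=B_{2n}$. Define $\rho\colon F\to\U(n)$ by $\rho(a)=D_1$, $\rho(b)=B$,
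and $\rho(s)=I$ for all other $s\in S$. Then $\nu(\rho(s))\le2$ for all
$s\in S$. We claim that, for $0\le k\le n$,
\[
\rho(x_k)=D_k\qquad\text{and}\qquad
\rho(x_ky_k)=E_k\,B^{(-1)^k}E_k^{-1}
\quad\text{for some diagonal }E_k\in\U(n).
\]
This holds for $k=0$ with $E_0=I$. Suppose it holds for some $k<n$, and write
$U=\rho(u_k)$ and $V=\rho(v_k)$. By \eqref{E:root},
$\rho(t_k)=E_kPE_k^{-1}$. Diagonal matrices commute, so $U=PD_kP^{-1}$, which
is diagonal and equal to its inverse. By \eqref{E:shift},
$\rho(x_{k+1})=D_1U^{-1}=D_{k+1}$. Moreover,
\[
\rho(x_{k+1}y_{k+1})=D_1U^{-1}D_1V^{-1}=U^{-1}V^{-1}
=U^{-1}(UV)^{-1}U=U^{-1}\rho(x_ky_k)^{-1}U.
\]
So the claim holds for $k+1$ with $E_{k+1}=U^{-1}E_k$. Thus $\rho(x_n)=-I$,
and Lemma~\ref{L:trace} gives $\|x_n\|\ge n$.
\end{proof}

\begin{remark}
Given $r>0$, apply Theorem~\ref{T:four} with $n=\lceil rN\rceil$ for each
$N$. The resulting sequence is an element of order $2$ in $\Cone_\omega(F,d)$
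of norm exactly $r$. The same argument works if the denominators $N$ in the
definition of the cone are replaced by any positive sequence tending to
infinity.
\end{remark}

\end{document}
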